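\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{{\rm s}}
\newcommand{\p}{{\rm p}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Minimal circuits for quantum measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least number of SUM or CNOT gates between a measured system and a measuring apparatus that realizes an arbitrary Gaussian or Clifford coupling, for any number of degrees of freedom. It equals the rank of the off-diagonal block of the symplectic matrix, with a single exception: a coupling that merely swaps states needs one gate more. For $d$-level systems, neither ancillas nor non-Clifford local operations reduce this number. Without ancillas, each missing gate lowers the best attainable fidelity by exactly a factor of $d$, down to circuits with one gate. It follows that von Neumann, contractive state, and swapping state measurements of $n$ degrees of freedom need exactly $n$, $2n$, and $2n+1$ gates.
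\end{abstract}

\maketitle

\section{Introduction}

In an indirect measurement, the measured system is first coupled to an apparatus, and a meter in the apparatus is then read~\cite{vN}. The coupling is the only stage at which the two must be controlled jointly. The number of elementary interactions that it contains is therefore a basic measure of how demanding a measurement is.

Kurotani and Ueda~\cite{KU} compared three noiseless measurements from this point of view. Von Neumann measurement (VNM) is noiseless for a suitable state of the apparatus. Contractive state measurement (CSM)~\cite{Yuen,Ozawa} is noiseless for every state of the apparatus. Swapping state measurement (SSM) is in addition noiseless for every observable. For one degree of freedom, they realized these models with one, two, and three gates, using the controlled-NOT (CNOT) gate for a two-level system and the SUM gate for a continuous variable. The third gate of a swap is unavoidable for two qubits~\cite{VW} and for two oscillators~\cite{FPL}, and optimal cascades are known for all two-mode Gaussian couplings~\cite{FPL}.

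For $n$ degrees of freedom, repeating these circuits takes $n$, $2n$, and $3n$ gates. Harrow showed that two CNOT gates can simulate a swap when ancillas and catalytic entanglement are supplied~\cite{Harrow}, so that the last count is not optimal asymptotically. General Clifford couplings have been studied in distributed quantum computation. Li \textit{et al.}\ showed that the worst-case number of gates between two registers is linear in their size~\cite{Li}. Laakkonen gave a synthesis of CNOT circuits on two registers that is within a factor of two of the optimum~\cite{Laakkonen}. Matsui \textit{et al.}\ decomposed any qubit Clifford unitary of operator Schmidt rank $2^r$ into $r-2m$ blocks of CNOT type and $m$ blocks of swap type, for some $m$~\cite{Matsui}. Expanding each swap gives $r+m\le 3r/2$ gates, while the Schmidt rank gives the lower bound $r$.

In the present paper we close these gaps. We show that the minimum is exactly $r$, unless the coupling does nothing but swap, in which case it is exactly $r+1$. A single constructive proof covers oscillators, qubits, and systems of any prime dimension, and the circuits use no ancillas. For finite-level systems we prove that they remain optimal when all local operations are allowed, and we find the best fidelity attainable with fewer gates. We also obtain the exact trade-off between gate count and depth for SSM at every odd depth.

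The paper is arranged as follows. In Sec.~\ref{sec:swap}, we give an explicit SSM circuit with $2n+1$ gates. In Sec.~\ref{sec:general}, we state and prove the formula for a general coupling. In Sec.~\ref{sec:arbitrary}, we treat ancillas, arbitrary local operations, and approximate circuits. In Sec.~\ref{sec:discussions}, we return to the three measurement models. Section~\ref{sec:conclusion} summarizes the results.

As in Ref.~\cite{KU}, the two parties are called the \textit{system} (s) and the \textit{probe} (p). A \textit{mode} is one oscillator or one $d$-level system. Its position takes values in the field $\F=\mathbb{R}$ or $\F=\F_d$, where $d$ is prime unless stated otherwise. An \textit{interaction} is a SUM gate $|x,y\rangle\mapsto|x,x+y\rangle$ between a system mode and a probe mode, in either direction; for $d=2$ it is the CNOT gate. An operation is \textit{local} if it acts within the system or within the probe, and local operations are not counted. A SUM gate with any nonzero gain is a conjugate of the unit-gain gate by a local rescaling, and so it counts as one interaction.

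\section{Swapping state measurement on a register}
\label{sec:swap}

\subsection{Absorption of a swap by a SUM gate}

We describe a circuit by its action on position eigenvalues, with the system to the left of a bar and the probe to the right. A double arrow denotes an interaction and a single arrow a local operation. The usual swap circuit is
\begin{equation}
(x\,|\,y)\Rightarrow(x\,|\,x+y)\Rightarrow(-y\,|\,x+y)\Rightarrow(-y\,|\,x)\to(y\,|\,x).
\label{eq:three}
\end{equation}
Let us now give each party two modes and consider the circuit
\begin{equation}
\begin{split}
(x_1,\ x_2\,|\,y_1,\ y_2)
&\to(x_1+x_2,\ x_2\,|\,y_1+y_2,\ y_2)\\
&\Rightarrow(x_1+x_2,\ x_2\,|\,y_1+y_2,\ x_1+x_2+y_2)\\
&\to(x_1+x_2,\ x_2\,|\,x_1+x_2-y_1,\ x_1+x_2+y_2)\\
&\Rightarrow(y_1,\ x_2\,|\,x_1+x_2-y_1,\ x_1+x_2+y_2)\\
&\to(y_1-x_2,\ x_2\,|\,x_1+x_2-y_1,\ x_1+x_2+y_2)\\
&\Rightarrow(y_1-x_2,\ x_2\,|\,x_1,\ x_1+x_2+y_2)\\
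&\to(y_1,\ x_2\,|\,x_1,\ x_2+y_2).
\end{split}
\label{eq:absorb}
\end{equation}
With three interactions, it swaps the first pair of modes and applies a SUM gate to the second pair. A swap therefore costs only two extra interactions when some other interaction is to be performed anyway.

\subsection{Circuit with $2n+1$ interactions}

Suppose that a circuit swaps $n-1$ pairs of modes. We add an $n$th pair and replace one system-to-probe SUM gate of the circuit by Eq.~\eqref{eq:absorb}, with the new pair in the role of $(x_1|y_1)$. The resulting circuit swaps $n$ pairs and has two more interactions. Starting from Eq.~\eqref{eq:three}, we obtain an SSM circuit for $n$ modes with $2n+1$ interactions. Only additions and subtractions occur, so the circuit works for oscillators and for every $d\ge2$, prime or not.

\section{General linear coupling}
\label{sec:general}

\subsection{Minimal number of interactions}

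Let the system have $n$ modes and the probe any finite number. The displacement operators, or generalized Pauli operators, $\hat O(v)$ are labeled by the vectors of a space $V$ over $\F$. Their commutation relations define a symplectic form $\omega$ on $V$, and $\perp$ denotes the orthogonal complement with respect to $\omega$. We have $V=S\oplus S^\perp$, where $S$ has dimension $2n$ and labels the system observables, and $S^\perp$ labels the probe observables.

We call a unitary $\hat U$ \textit{linear} if it is Gaussian or Clifford, so that $\hat U^\dagger\hat O(v)\hat U\propto\hat O(Mv)$ with a symplectic map $M$. Every symplectic map occurs, and $M$ fixes $\hat U$ up to a phase and a displacement, which is a product of local operations. Let $c(\hat U)$ be the least number of interactions in a circuit for $\hat U$ whose local operations are linear unitaries.

Let $M_{\s\s}:S\to S$ and $M_{\p\s}:S\to S^\perp$ be the blocks of $M$ acting on $S$, and define
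\begin{equation}
r\equiv\rank M_{\p\s},\qquad j\equiv 2n-\rank M_{\s\s}.
\end{equation}
For two oscillators, these are the invariants used by Lau and Clerk~\cite{LC}. We call $\hat U$ a \textit{pure swap} if, up to local linear unitaries before and after it, it exchanges $m\ge1$ system modes with $m$ probe modes and leaves all other modes alone. Our main result is that, for every linear unitary,
\begin{equation}
c(\hat U)=
\begin{cases}
r+1 & \text{if $\hat U$ is a pure swap},\\
r & \text{otherwise}.
\end{cases}
\label{eq:main}
\end{equation}
The rest of this section proves Eq.~\eqref{eq:main}. Its form recalls the classical theorem on the length of a symplectic map as a product of transvections~\cite{OMeara,Pllaha}. That theorem has no distinguished splitting of $V$, and its exceptional cases are different.

\subsection{Circuits as sequences of subspaces}

At each stage of a circuit, the Heisenberg operators of the system span a subspace $W$ of the input observables. It has dimension $2n$ and is nondegenerate, that is, $V=W\oplus W^\perp$. The probe holds $W^\perp$. Initially $W=S$, and local operations do not change $W$.

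The SUM gate maps $y\mapsto y+x$ and $p_x\mapsto p_x-p_y$. This is the map
\begin{equation}
z\mapsto z+\omega(a,z)\,b+\omega(b,z)\,a
\end{equation}
with $a=x$ and $b=-p_y$. The local symplectic groups act transitively on nonzero vectors. Hence the possible effects of one interaction are exactly the moves
\begin{equation}
W\mapsto W^+=\{z+\omega(a,z)\,b:\ z\in W\},\qquad 0\ne a\in W,\quad 0\ne b\in W^\perp .
\label{eq:move}
\end{equation}
A symplectic map that preserves $S$ also preserves $S^\perp$ and is local. A circuit therefore realizes $\hat U$, after a final local operation, if and only if it ends at $W=T\equiv MS$. Thus $c(\hat U)$ is the least number of moves from $S$ to $T$.

For two nondegenerate subspaces $W$ and $T$ of dimension $2n$, we put
\begin{equation}
K\equiv W\cap T,\qquad P\equiv W\cap K^\perp,\qquad Q\equiv W\cap T^\perp,
\end{equation}
and
\begin{equation}
r(W,T)\equiv 2n-\dim K=\dim P,\qquad j(W,T)\equiv\dim Q.
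\end{equation}
Both numbers are symmetric in $W$ and $T$; the second is the nullity of the square matrix of $\omega$ on $W\times T$. For $W=S$ and $T=MS$ they equal $r$ and $j$. Since $Q\subseteq P$, we have $j\le r$. Since $W$ and $W^+$ share the hyperplane $W\cap a^\perp$, one move changes each number by at most one.

We now show that
\begin{equation}
j=r>0\quad\Longleftrightarrow\quad\hat U\text{ is a pure swap}.
\label{eq:exception}
\end{equation}
A swap of $m$ modes has $j=r=2m$. Conversely, take $W=S$ and suppose that $Q=P\neq0$. Then $P\cap K\subseteq T^\perp\cap T=0$, so that $K$ is nondegenerate. With $P'\equiv T\cap K^\perp$, we have orthogonal decompositions
\begin{equation}
S=K\oplus P,\qquad T=K\oplus P'
\label{eq:split}
\end{equation}
into nondegenerate subspaces. The space $P'$ is orthogonal to $K$ and to $P\subseteq T^\perp$, and so it lies in $S^\perp$. In suitable local coordinates, $P$ and $P'$ thus describe $m=r/2$ system modes and $m$ probe modes. Exchanging these modes maps $S$ to $T$, and so differs from $M$ by a local map. This proves Eq.~\eqref{eq:exception}.

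\subsection{Lower bound}

A \textit{layer} of width $w$ is a set of $w$ simultaneous interactions on disjoint pairs of modes. A single interaction is a layer of width one. If a circuit for $\hat U$ has $N$ interactions and contains a layer of width $w\geq 1$, then
\begin{equation}
N\ge r,\qquad N\ge j+w .
\label{eq:lower}
\end{equation}
The first inequality holds because $r(W,S)$ grows from $0$ to $r$ by at most one per move.

For the second, let $N_1$ interactions precede the layer and $N_2$ follow it. Let $W$ and $W^+$ be the subspaces just before and after it. The elements of $W^+$ have the form $z+b(z)$, where $z\in W$ and $b:W\to W^\perp$ is linear. If such an element lies in $S^\perp$, then $\omega(k,z)=\omega(k,z+b(z))=0$ for all $k\in W\cap S$. The vectors $z\in W$ with this property form a space of dimension $r(W,S)$. It follows that
\begin{equation}
j(W^+,S)\le r(W,S)\le N_1 ,
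\end{equation}
and therefore $j\le N_1+N_2=N-w$.

Equations~\eqref{eq:exception} and \eqref{eq:lower} give the lower bound in Eq.~\eqref{eq:main}.

\subsection{Construction of a minimal circuit}
\label{sec:construction}

As in Ref.~\cite{Matsui}, we reduce the rank recursively. The new point is to control $j$ at the same time, so that the recursion never arrives at a pure swap. We claim that if $j(W,T)<r(W,T)$, there is a move with
\begin{equation}
r(W^+,T)=r(W,T)-1,\qquad j(W^+,T)=\max\{j(W,T)-1,\,0\}.
\label{eq:step}
\end{equation}
We use twice the fact that no vector space is the union of two proper subspaces. Indeed, if $e_1$ lies outside the first and $e_2$ outside the second, then one of $e_1$, $e_2$, $e_1+e_2$ lies outside both. This holds over every field, including $\F_2$.

\textit{Choice of $a$.} By assumption, $Q$ is a proper subspace of $P$. If $Q\ne0$, then $P\cap Q^\perp$ is proper as well. Otherwise we would have $Q\subseteq W\cap P^\perp=K\subseteq T$, which together with $Q\subseteq T^\perp$ gives $Q=0$. We can therefore choose $a\in P$ with $a\notin Q$ and, if $Q\ne0$, with $a\notin Q^\perp$. We put $E\equiv W\cap a^\perp$. This hyperplane of $W$ contains $K$, and
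\begin{equation}
\dim(E\cap T^\perp)=\dim(Q\cap a^\perp)=\max\{j(W,T)-1,\,0\}.
\label{eq:EQ}
\end{equation}

\textit{Choice of $b$.} Let $\pi$ be the projection onto $T$ along $T^\perp$. The subspace $T\cap a^\perp$ is proper in $T$ because $a\notin T^\perp$. The subspace $\pi E$ is proper in $T$ because $\dim E=2n-1$. We choose $v\in T$ outside both, scale it so that $\omega(a,v)=1$, and write
\begin{equation}
v=u+b,\qquad u\in W,\quad b\in W^\perp .
\end{equation}
Since $v\notin a^\perp\supseteq K$, we have $v\notin K$, and hence $b\ne0$.

\textit{Effect of the move.} Since $\omega(a,u)=1$, the move \eqref{eq:move} fixes $E$ and sends $u$ to $v$. Thus $W^+=E\oplus\F v$. The intersection $W^+\cap T$ contains $K\oplus\F v$, and its dimension can have grown by at most one. This gives the first equation in Eq.~\eqref{eq:step}. Because $\pi v=v\notin\pi E$, the kernel of $\pi$ on $W^+$ is $E\cap T^\perp$. Equation~\eqref{eq:EQ} then gives the second equation.

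After this move, either $r(W^+,T)=0$, which means $W^+=T$, or again $j(W^+,T)<r(W^+,T)$. If $j<r$, we therefore reach $T$ from $S$ in exactly $r$ moves. If $r=0$, no move is needed.

It remains to treat $j=r>0$. In the notation of Eq.~\eqref{eq:split}, we first make a move with any nonzero $a\in P$ and $b\in P'$. Since $b\in T$, the vector $z+\omega(a,z)b$ lies in $T$ if and only if $z\in K$. Its projection is $\pi z+\omega(a,z)b$ with $\pi z\in K$, and this vanishes if and only if $z\in P\cap a^\perp$. Hence $r(W^+,T)=r$ and $j(W^+,T)=r-1$, and $r$ further moves suffice. This completes the proof of Eq.~\eqref{eq:main}.

Each move is found by a fixed number of Gaussian eliminations. A minimal circuit on $\ell$ modes in total is thus computed with $O(\ell^4)$ field operations.

\subsection{Point transformations}
\label{sec:point}

The couplings of Ref.~\cite{KU} are point transformations, which act on the positions by an invertible matrix $G$. For qubits these are the CNOT circuits. The momenta transform by the inverse transpose of $G$. Moreover $\rank(G^{-1})_{\p\s}=\rank G_{\p\s}$, since $G$ restricts to a bijection between the kernels of these two blocks. Therefore
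\begin{equation}
r=\rank G_{\s\p}+\rank G_{\p\s}.
\label{eq:point}
\end{equation}

The minimum \eqref{eq:main} can then be attained with local operations that are also point transformations. To see this, suppose that $W$ and $T$ each split into a position part and a momentum part, as they do initially. Then so do $K$, $P$, and $Q$, and $\omega$ pairs only parts of opposite type. Since $Q\neq P$, there is a type $\sigma$ with $Q^\sigma\ne P^\sigma$; let $\tau$ be the other type.

If $Q=0$, we take any nonzero $a\in P^\sigma$. If $Q^\tau\ne0$, the argument above shows that $Q^\tau$ is not orthogonal to $P^\sigma$, and we choose $a\in P^\sigma$ outside $Q^\sigma$ and $Q^\perp$. In the remaining case, $Q^\tau=0$ and $Q^\sigma\ne0$. Then $P^\tau$ is not orthogonal to $Q^\sigma$, and any $a\in P^\tau$ outside $Q^\perp$ is admissible.

We next choose $v$ in the $n$-dimensional part of $T$ whose type is opposite to that of $a$. Both excluded subspaces meet this part properly, since the corresponding part of $E$ has dimension $n-1$. For the first move of a pure swap, we simply take $a$ and $b$ of opposite types. In every case the move is a SUM gate conjugated by local point transformations, and $W^+$ splits again. The final local map preserves both types and is a point transformation too.

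For CNOT circuits on two registers, this replaces the factor-of-two guarantee of Ref.~\cite{Laakkonen} by the exact optimum.

\section{Ancillas and arbitrary local operations}
\label{sec:arbitrary}

\subsection{Exact implementation}

We first consider $d$-level modes. Each party may now use arbitrary unitaries and finite-dimensional ancillas, provided that the ancillas of the two parties start in a product state. This includes all local channels. All logarithms are taken to base $d$.

Let the symbols s and p include the respective ancillas, and let $R_\s$ and $R_\p$ be idle reference systems. Suppose that the initial state is a product $|\alpha\rangle_{R_\s\s}|\beta\rangle_{R_\p\p}$ of pure states. As shown in Appendix~\ref{app:info}, the quantum mutual informations after $N\ge1$ interactions obey
\begin{equation}
I(R_\s:\p)\le N,\qquad I(R_\p:\s)\le N,\qquad I(R_\s:\p)+I(R_\p:\s)\le 2N-1 .
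\label{eq:info}
\end{equation}
The first two inequalities express the known unit capacity of the gate~\cite{BHLS}. The third arises because the first interaction cannot use this capacity fully in both directions.

We apply this to a Clifford unitary $\hat U$ on registers of dimensions $D_\s$ and $D_\p$. Let $|U\rangle$ be the output of $\hat U$ when each register is maximally entangled with its reference. This state is stabilized by the operators $\hat O(v)^*\otimes\hat U\hat O(v)\hat U^\dagger$. Those supported on $R_\s\s$, on $R_\s\p$, and on $R_\p\s$ correspond to $v$ in $S\cap T$, in $S\cap T^\perp$, and in $S^\perp\cap T$, respectively. A marginal of a stabilizer state is proportional to the projector onto the joint eigenspace of the stabilizers supported there~\cite{Fattal}. These three marginals are therefore normalized projectors, with
\begin{equation}
\rank\rho_{R_\s\s}=d^{\,r},\qquad \rank\rho_{R_\s\p}=\rank\rho_{R_\p\s}=D_\s D_\p\,d^{-j}.
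\label{eq:ranks}
\end{equation}
In particular, $d^{\,r}$ is the operator Schmidt rank of $\hat U$, and both mutual informations in $|U\rangle$ equal $j$.

Suppose that a circuit with $N$ interactions realizes $\hat U$ after the ancillas are discarded. Its output is then $|U\rangle$ times a state of the ancillas. Each interaction multiplies the Schmidt rank between $R_\s\s$ and $R_\p\p$ by at most $d$, so that $N\ge r$. If $r>0$, Eq.~\eqref{eq:info} also gives $2j\le2N-1$, that is, $N\ge j+1$. Hence \textit{Eq.~\eqref{eq:main} remains the exact minimum when ancillas and arbitrary local operations are allowed.}

For oscillators, ancillas in normalizable Gaussian states do not help a Gaussian circuit either. Their covariance matrix is positive definite, so any ancilla quadrature that appears in an output quadrature adds noise. An exact circuit thus has a symplectic matrix of the form $M\oplus M'$. Both $r$ and $j$ are additive under direct sums, and Eq.~\eqref{eq:lower} gives $N\ge c(\hat U)$.

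\subsection{Best fidelity with fewer interactions}

We return to $d$-level modes and consider a circuit $\hat C$ with arbitrary local unitaries and no ancillas. Its fidelity to a Clifford unitary $\hat U$ is
\begin{equation}
F\equiv|\langle U|C\rangle|^2=\frac{|\Tr\hat U^\dagger\hat C|^2}{(D_\s D_\p)^2}.
\end{equation}
If $\hat C$ has $N$ interactions, Appendix~\ref{app:fid} shows that
\begin{equation}
F\le d^{\,N-r},\qquad F\le d^{\,N-w-j},
\label{eq:Fbound}
\end{equation}
where $w$ is the width of any one of its layers. From this we now deduce that the best fidelity with at most $N$ interactions is
\begin{equation}
F_{\max}(N)=d^{\,N-c(\hat U)}\qquad\text{for }1\le N\le c(\hat U).
\label{eq:Fmax}
\end{equation}
The upper bound follows from Eqs.~\eqref{eq:main}, \eqref{eq:exception}, and \eqref{eq:Fbound} with $w=1$.

To attain it, we note that a Fourier transformation of the target turns the SUM gate into the gate $\hat\Lambda$ that multiplies $|\mu,\nu\rangle$ by $e^{2\pi i\mu\nu/d}$. Let $\gamma(\mu)=i^{\mu^2}$ for $d=2$, and $\gamma(\mu)=e^{\pi i(d+1)\mu^2/d}$ for odd $d$. Then $\gamma(\mu+\nu)=\gamma(\mu)\gamma(\nu)e^{2\pi i\mu\nu/d}$. The Fourier coefficients $\gamma_k$ of $\gamma$ are normalized Gauss sums and have modulus $d^{-1/2}$. With $\hat Z|\mu\rangle=e^{2\pi i\mu/d}|\mu\rangle$ and $\hat\Gamma|\mu\rangle=\gamma(\mu)|\mu\rangle$, we obtain
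\begin{equation}
\hat\Lambda=\sum_{k=0}^{d-1}\gamma_k\,(\hat\Gamma^\dagger\hat Z^k)\otimes(\hat\Gamma^\dagger\hat Z^k).
\end{equation}
We insert this expansion for $c(\hat U)-N$ of the interactions in a minimal circuit. This gives $\hat U=\sum_\lambda\eta_\lambda\hat C_\lambda$, where each $\hat C_\lambda$ has $N$ interactions and $\sum_\lambda|\eta_\lambda|=d^{[c(\hat U)-N]/2}$. Since $1=\sum_\lambda\eta_\lambda\langle U|C_\lambda\rangle$, at least one $\hat C_\lambda$ reaches the value in Eq.~\eqref{eq:Fmax}.

For example, an ancilla-free circuit with $2n$ CNOT gates between two $n$-qubit registers swaps them with fidelity at most $1/2$, however large $n$ is.

\section{Discussions}
\label{sec:discussions}

\subsection{Three models}

Let the system have positions $\hat x_1,\dots,\hat x_n$, and let $n$ of the probe modes form a meter with positions $\hat y_1,\dots,\hat y_n$. We define three classes of couplings by their performance, without reference to a particular circuit.
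\begin{itemize}
\item VNM class: the meter reproduces the joint distribution of the $\hat x_i$ for every system state, provided that the probe is suitably prepared.
\item CSM class: it does so for every state of the probe.
\item SSM class: for every state of the probe, the meter ends in the initial state of the system, so that any observable can be measured without noise.
\end{itemize}
For oscillators we take the coupling to be Gaussian. Since the ideal probe state is then a limit, we understand the first condition as $\hat U^\dagger\hat y_i\hat U=\hat x_i+\hat b_i$, with $\hat b_i$ a probe quadrature that is to be prepared sharply. The least numbers of interactions in the three classes are
\begin{equation}
N_{\rm VNM}=n,\qquad N_{\rm CSM}=2n,\qquad N_{\rm SSM}=2n+1 .
\label{eq:classes}
\end{equation}
They are attained by $n$ copies of $(x|y)\Rightarrow(x|x+y)$, by $n$ copies of $(x|y)\Rightarrow(x-y|y)\Rightarrow(x-y|x)$, and by the circuit of Sec.~\ref{sec:swap}.

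For oscillators, the lower bounds follow from Eq.~\eqref{eq:lower}. In the first class, $T^\perp$ contains the vectors $x_i+b_i$. Hence $K=S\cap T$ is orthogonal to every $x_i$, so that $K\subseteq{\rm span}\{x_i\}$ and $r\ge n$. In the second class, comparison of mean values shows that $T^\perp$ contains the $x_i$ themselves. Then $K\subseteq T\cap T^\perp=0$ and $r=2n$. In the third class $S\subseteq T^\perp$, and $j=2n$.

For $d$-level modes, we allow arbitrary local unitaries and system-side ancillas, and we regard probe-side ancillas as part of the probe. In the first class, we entangle the system maximally with $R_\s$ and use the suitable probe state. The meter becomes perfectly correlated with the positions of $R_\s$, so that $I(R_\s:\p)\ge n$.

In the second class, we prepare the system in a position eigenstate and entangle the probe maximally with $R_\p$. The meter ends in a pure state. If $\p'$ is the remainder of the probe, the state of $R_\p\s\p'$ is also pure, and
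\begin{equation}
I(R_\p:\s)=2\log D_\p-I(R_\p:\p')\ge2\log D_\p-2\log(D_\p/d^{\,n})=2n .
\label{eq:erase}
\end{equation}

In the third class, we entangle both parties maximally with their references. The meter ends maximally entangled with $R_\s$, so that $I(R_\s:\p)=2n$. The state of $R_\p\s\p'$ is again pure, and Eq.~\eqref{eq:erase} holds as well. The three lower bounds now follow from Eq.~\eqref{eq:info}. Neither this argument nor Appendix~\ref{app:info} uses primality, so Eq.~\eqref{eq:classes} holds for every $d\ge2$.

The sequence $1,2,3$ of Ref.~\cite{KU} thus continues as $n,2n,2n+1$. Independence of the probe state costs $n$ additional interactions. The further advantages of SSM, namely a free choice of observable and a postmeasurement state that does not depend on the outcome, cost a single interaction for a system of any size.

\subsection{Number of layers}

The circuit of Sec.~\ref{sec:swap} is sequential, whereas $n$ copies of Eq.~\eqref{eq:three} need only three layers. If at most $2k+1$ layers are allowed, with $k\ge1$, the least number of interactions that swaps two $n$-mode registers is
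\begin{equation}
N=2n+\lceil n/k\rceil .
\label{eq:tradeoff}
\end{equation}
To attain this number, we divide the $n$ pairs into $\lceil n/k\rceil$ groups of at most $k$ pairs and run the circuit of Sec.~\ref{sec:swap} on all groups in parallel. Conversely, Eq.~\eqref{eq:lower} with $j=2n$ shows that no layer is wider than $N-2n$. A circuit with $L\ge2$ layers therefore has $N\le L(N-2n)$, or
\begin{equation}
N-2n\ge\frac{2n}{L-1},
\label{eq:layers}
\end{equation}
which proves Eq.~\eqref{eq:tradeoff}. For $d$-level modes without ancillas, Eq.~\eqref{eq:Fbound} with $F=1$ gives the same bound for arbitrary local unitaries. In particular, the count $3n$ is optimal at depth three. For even $L$ we have the bound \eqref{eq:layers} but have not determined the exact minimum.

\subsection{Other resources}

With classical communication, a CNOT gate can be performed using one Bell pair and one auxiliary qubit on each side~\cite{Eisert}. Matsui \textit{et al.}\ showed that the optimal number $r$ of Bell pairs for a Clifford unitary can be reached with at most two auxiliary qubits on each side~\cite{Matsui}. By Eq.~\eqref{eq:main}, one on each side suffices for every Clifford unitary other than a pure swap. For a pure swap, one on each side suffices with $r+1$ pairs.

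Two assumptions behind our lower bounds cannot be dropped. First, the parties communicate only through the interactions. With ancillas and free classical communication, $2n$ interactions could create $2n$ Bell pairs and swap $n$ qubits by teleportation. Second, the local operations on oscillators are Gaussian. An arbitrary local unitary could encode many oscillators in one. We have also not limited the amount of local squeezing, which would matter in an implementation.

\section{Conclusion}
\label{sec:conclusion}

We have determined the exact number of system--probe interactions needed for every Gaussian or Clifford coupling, together with an efficient construction of a minimal circuit. The number is the rank $r$ of the off-diagonal symplectic block, except for pure swaps, where it is $r+1$. For finite-level systems it cannot be lowered by ancillas or non-Clifford local operations, and it also fixes the best ancilla-free fidelity of shorter circuits. The three classes of noiseless measurement on $n$ modes need $n$, $2n$, and $2n+1$ interactions, for continuous variables and finite-level systems alike.

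\appendix

\section{Proof of Eq.~(\ref{eq:info})}
\label{app:info}

Local unitaries do not change the two mutual informations. We may therefore take each interaction to be
\begin{equation}
\hat\Lambda=\sum_\mu\hat e_\mu\otimes\hat Z^\mu=\sum_\nu\hat Z^\nu\otimes\hat f_\nu,
\end{equation}
where $\hat e_\mu$ and $\hat f_\nu$ project onto the position eigenvalues of the interacting system mode and probe mode. Let $\rho$ be the state before the gate, and let a prime denote quantities after it. Then
\begin{equation}
\rho'_{R_\s\p}=\sum_\mu\hat Z^\mu\rho^\mu\hat Z^{-\mu},\qquad
\rho^\mu\equiv\Tr_{R_\p\s}(\hat e_\mu\rho\,\hat e_\mu),\qquad
\sum_\mu\rho^\mu=\rho_{R_\s\p}.
\label{eq:pinch}
\end{equation}
This state is obtained from the classical-quantum state $\sum_\mu|\mu\rangle\langle\mu|\otimes\rho^\mu$ by a channel acting on $\mu$ and p. Write $H$ for the von Neumann entropy. Data processing gives
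\begin{equation}
I'(R_\s:\p)\le I(R_\s:\mu\,\p)=I(R_\s:\p)+I(R_\s:\mu\,|\,\p)\le I(R_\s:\p)+1,
\label{eq:increment}
\end{equation}
because $H(\mu|\p)\le1$ and $H(\mu|R_\s\p)\ge0$ for a classical variable with $d$ values. The same holds with the parties exchanged. Both informations are initially zero, which proves the first two inequalities. For the third, it suffices to show that their sum is at most one after the first interaction.

Before that interaction, the state is a product of pure states of $R_\s\s$ and $R_\p\p$. Since s is independent of $R_\p$ and $\nu$, the first step of Eq.~\eqref{eq:increment}, with the parties exchanged, gives
\begin{equation}
I'(R_\p:\s)\le I(R_\p:\nu)=H(\nu)-H(\nu|R_\p).
\label{eq:back}
\end{equation}
Let $\sigma$ be the state of p, and $q_\mu$ the probability of $\mu$. After the gate, $R_\s$ and p are independent when conditioned on $\mu$. Hence
\begin{equation}
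I'(R_\s:\p)\le I'(\mu:\p)=H\Big(\sum_\mu q_\mu\hat Z^\mu\sigma\hat Z^{-\mu}\Big)-H(\sigma)
\le H\Big(\sum_\nu\hat f_\nu\sigma\hat f_\nu\Big)-H(\sigma).
\label{eq:forward}
\end{equation}
The last step holds because dephasing in $\nu$ does not decrease entropy and removes the conjugation by $\hat Z^\mu$.

The state of $R_\p\p$ before the gate is pure, and it stays pure when conditioned on $\nu$. Therefore $H(\sigma)=H(R_\p)$ and $H(\sum_\nu\hat f_\nu\sigma\hat f_\nu)=H(\nu R_\p)$. The right-hand side of Eq.~\eqref{eq:forward} is thus $H(\nu|R_\p)$. Adding Eq.~\eqref{eq:back}, we find that the sum is at most $H(\nu)\le1$, as required.

\section{Proof of Eq.~(\ref{eq:Fbound})}
\label{app:fid}

Across the cut between $R_\s\s$ and $R_\p\p$, the state $|C\rangle$ has Schmidt rank at most $d^N$. By Eq.~\eqref{eq:ranks}, the nonzero eigenvalues of the corresponding marginal of $|U\rangle$ all equal $d^{-r}$. Let $\Pi_C$ project onto the support of the marginal of $|C\rangle$ on $R_\s\s$. Then $F\le\langle U|\Pi_C|U\rangle\le d^{N-r}$, which is the first inequality.

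For the second, let $N_1$ interactions precede the chosen layer and $N_2$ follow it. Just before the layer, let $\Pi$ project onto the support of $\rho_{R_\s\s}$, so that $\Tr\Pi\le d^{N_1}$. The total state is pure and $R_\p$ is maximally mixed. The nonzero eigenvalues of $\rho_{R_\s\s\p}$ therefore equal $1/D_\p$, and
\begin{equation}
\rho_{R_\s\s\p}\le\Pi\otimes\hat I_\p/D_\p .
\end{equation}
Equation~\eqref{eq:pinch} applies to the whole layer, with $\mu$ now a list of $w$ positions. Since conjugation by $\hat Z^\mu$ leaves $\hat I_\p$ unchanged, the state after the layer obeys
\begin{equation}
\rho_{R_\s\p}\le\xi\otimes\hat I_\p/D_\p,\qquad
\xi\equiv\sum_\mu\Tr_\s(\hat e_\mu\Pi\,\hat e_\mu)=\Tr_\s\Pi .
\label{eq:xi}
\end{equation}
Local unitaries preserve a bound of this form. For a single later interaction, Eq.~\eqref{eq:pinch} has $d$ terms, each with $\rho^\mu\le\rho_{R_\s\p}$, so that the bound persists with $\xi$ replaced by $d\xi$. At the end of the circuit, the bound in Eq.~\eqref{eq:xi} thus holds with an operator $\xi$ of trace at most $d^{N_1+N_2}=d^{N-w}$.

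Finally, let $\Pi_U$ project onto the support of the marginal of $|U\rangle$ on $R_\s\p$. By Eq.~\eqref{eq:ranks}, this marginal is $d^{\,j}\Pi_U/(D_\s D_\p)$. Since $R_\s$ is maximally mixed, we have $\Tr_\p\Pi_U=D_\p d^{-j}\hat I$. Using $\Pi_U|U\rangle=|U\rangle$, we obtain
\begin{equation}
F\le\langle C|\Pi_U|C\rangle\le\Tr\big[\Pi_U(\xi\otimes\hat I_\p/D_\p)\big]=d^{-j}\Tr\xi\le d^{\,N-w-j}.
\end{equation}

\begin{thebibliography}{99}
\bibitem{vN} J. von Neumann, \textit{Mathematical Foundations of Quantum Mechanics} (Princeton University Press, Princeton, 1955).
\bibitem{KU} Y. Kurotani and M. Ueda, \textit{Circuit analysis of quantum measurement}, arXiv preprint (February 2006).
\bibitem{Yuen} H. P. Yuen, Phys. Rev. Lett. \textbf{51}, 719 (1983).
\bibitem{Ozawa} M. Ozawa, Phys. Rev. Lett. \textbf{60}, 385 (1988).
\bibitem{VW} F. Vatan and C. Williams, Phys. Rev. A \textbf{69}, 032315 (2004).
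\bibitem{FPL} P.-T. Fong, S. C. Poon, and H.-K. Lau, \textit{Characterization and optimized engineering of bosonic quantum interfaces under single-mode operational constraints}, arXiv:2212.05134.
\bibitem{Harrow} A. W. Harrow, Phys. Rev. Lett. \textbf{92}, 097902 (2004).
\bibitem{Li} L. Li, X. Sun, J. Zhang, and J. Zhu, \textit{Communication complexity of distributed unitary synthesis}, arXiv:2511.04250.
\bibitem{Laakkonen} T. Laakkonen, \textit{Clifford circuit synthesis for distributed quantum architectures with arbitrary network topology}, arXiv:2608.13543.
\bibitem{Matsui} K. Matsui, J.-Y. Wu, M.-H. Hsieh, and M. Murao, \textit{Reducing the entanglement cost of distributed bipartite quantum computation with constant qubit overhead}, arXiv:2609.39865.
\bibitem{LC} H.-K. Lau and A. A. Clerk, npj Quantum Inf. \textbf{5}, 31 (2019).
\bibitem{OMeara} O. T. O'Meara, \textit{Symplectic Groups} (American Mathematical Society, Providence, 1978).
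\bibitem{Pllaha} T. Pllaha, K. Volanto, and O. Tirkkonen, \textit{Decomposition of Clifford gates}, arXiv:2102.11380.
\bibitem{BHLS} C. H. Bennett, A. W. Harrow, D. W. Leung, and J. A. Smolin, IEEE Trans. Inf. Theory \textbf{49}, 1895 (2003).
\bibitem{Fattal} D. Fattal, T. S. Cubitt, Y. Yamamoto, S. Bravyi, and I. L. Chuang, \textit{Entanglement in the stabilizer formalism}, arXiv:quant-ph/0406168.
\bibitem{Eisert} J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, Phys. Rev. A \textbf{62}, 052317 (2000).
\end{thebibliography}

\end{document}
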